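\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Handlebodies and fibered state surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Purcell showed that a state surface is a fiber exactly when the reduced blocks of its state graph all give checkerboard surfaces that are fibers. Their proof rests on Gabai's theorem on Murasugi sums. We give a short proof from the definition of a fiber, using only van Kampen's theorem and an exchange of disks in a handlebody. The argument also proves their algebraic characterization of fibered state surfaces, without Stallings' fibration theorem.
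\end{abstract}

\maketitle

\section{Introduction}

Each Kauffman state~\cite{Kauffman} of a link diagram determines a spanning surface built from disks and half-twisted bands, called a \emph{state surface}~\cite{Ozawa}. Examples include checkerboard surfaces and the surfaces produced by Seifert's algorithm. The pattern of disks and bands is recorded by the \emph{state graph}. This paper concerns the way that graph detects whether the surface is a fiber.

For homogeneous states, the surface is a fiber exactly when the state graph becomes a tree once duplicate edges are removed. This was proved by Futer, Kalfagianni, and Purcell~\cite{FKP}, and more briefly by Futer~\cite{Futer}. Gir\~ao, Nogueira, and Salgueiro treated alternating states~\cite{GNS}. Gir\~ao and Purcell~\cite{GP} then considered arbitrary states. Their main theorem, Theorem~\ref{Thm:Main} below, reduces the question to the checkerboard surfaces of the reduced blocks of the state graph.

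The proof in~\cite{GP} is a short deduction from the theorem that a Murasugi sum is a fiber if and only if both summands are, and the difficulty lies in that theorem. Stallings derived the ``if'' direction from his fibration theorem~\cite{Stallings62, Stallings78}. Gabai proved the converse in the course of his work on foliations and sutured manifolds~\cite{Gabai83, Gabai85, Gabai86}. Baader and Graf later gave a simpler proof, based on a fibering criterion in which elastic cords are dragged from one side of the surface to the other~\cite{BaaderGraf, Graf}. The criteria of Stallings and of Baader and Graf concern arbitrary Seifert surfaces, and they rely on the work of Papakyriakopoulos to pass from homotopies to embedded disks.

Here we prove Theorem~\ref{Thm:Main} without any of these results. We keep track of one property: that pushing loops off the positive side of the surface gives a \emph{surjection} onto the fundamental group of the complement. The exterior of a state surface is a handlebody, so it already contains the embedded disks that we need. If the push-off map is surjective, then a meridian system meeting the link as few times as possible displays the exterior as a product. Once surjectivity is known to be enough, both directions of the statement about cut-vertices take a few lines, and Gabai's direction amounts to killing one factor of a free product. Thus the proof needs no foliations, sutured manifold theory, fibration theorem, loop theorem, or sphere theorem. It does not need the fibration of the Hopf link either. Along the way we obtain the second main result of~\cite{GP}, as part of Theorem~\ref{Thm:Criterion}.

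The statements in this paper are known, and the techniques are classical. The disk exchange in Lemma~\ref{Lem:Product} is a wave move, in the tradition of Whitehead~\cite{Whitehead} and Zieschang~\cite{Zieschang}; see also~\cite{Stallings99}. It serves as a geometric form of the Stallings folds~\cite{Stallings83} that are applied algebraically in~\cite{GP}. The use of van Kampen's theorem for Murasugi sums goes back to~\cite{Stallings78}, and our surjectivity condition is a close relative of the cord condition of~\cite{BaaderGraf}. Ozawa observed that state surfaces split as Murasugi sums~\cite{Ozawa}. Lemmas~\ref{Lem:Flat} and~\ref{Lem:Collapse}, and the description of the push-off of an edge in Lemma~\ref{Lem:Parallel}, are observations from~\cite{GP}, which we prove again.

\subsection{Organization}
Section~\ref{Sec:Prelim} fixes notation and states the two theorems. Section~\ref{Sec:Criterion} proves the fibering criterion. Section~\ref{Sec:Cut} applies it to cut-vertices and parallel edges, and ends with the proof of Theorem~\ref{Thm:Main}.

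\section{Preliminaries and statements of results}\label{Sec:Prelim}

We work in the piecewise linear category. Fix a link diagram on a sphere $P\subset S^3$. A \emph{state} $\sigma$ replaces each crossing by one of its two smoothings, together with a \emph{segment} in $P$ that joins the two new strands and is labeled $A$ or $B$ to record the choice. The smoothed diagram is a union of \emph{state circles}. Cap these off by disjoint \emph{state disks} that meet $P$ only in their boundaries. The disks are usually all placed below $P$, but we allow either side. Attaching a half-twisted band along each segment, with handedness given by the label, produces the \emph{state surface} $S_\sigma$. The \emph{state graph} $G_\sigma$ is the spine of $S_\sigma$ whose vertices are the disks and whose labeled edges are the bands.

Throughout, $S_\sigma$ is oriented, so $G_\sigma$ is bipartite. We also take $S_\sigma$ to be connected; see Remark~\ref{Rem:Conventions}. For a connected subgraph $G$ of $G_\sigma$, the disks and bands of $G$ form another such state surface, which we denote by $S(G)$.

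A vertex $v$ is a \emph{cut-vertex} of $G$ if $G$ is the union of two subgraphs, each containing an edge, that meet only in $v$. Splitting at cut-vertices until none remain yields the \emph{blocks} of $G$, which do not depend on the order of the splittings. A labeled graph embedded in $P$ has a \emph{checkerboard surface}, made of a flat disk in $P$ around each vertex and a half-twisted band along each edge. This too is a state surface.

\begin{lemma}\label{Lem:Flat}
Let $G\subset G_\sigma$ be connected, and suppose no circle of $G$ has segments of $G$ attached on both sides. Then the state induces an embedding of $G$ in $P$ whose checkerboard surface is isotopic to $S(G)$. In particular, this holds for every block.
\end{lemma}

\begin{proof}
Since $G$ is connected, each of its circles bounds a disk in $P$ whose interior misses the circles and segments of $G$. Isotope each state disk onto the corresponding flat disk. Shrinking the flat disks to points embeds $G$. For the last sentence, note that a circle with segments on both sides is a cut-vertex.
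\end{proof}

\begin{definition}\label{Def:Moves}
We use two moves on labeled graphs in $P$.
\begin{enumerate}
\item \emph{Reduction.} If two edges with equal labels are parallel, meaning that they bound a bigon face, delete one of them.
\item \emph{Collapse.} If two edges with different labels are consecutive, meaning that they meet at a vertex of valence two, and if their other endpoints are distinct, contract both edges.
\end{enumerate}
Both moves keep a graph connected and bipartite.
\end{definition}

\begin{lemma}\label{Lem:Collapse}
A collapse preserves the isotopy class of the checkerboard surface.
\end{lemma}

\begin{proof}
The two bands and the disk between them form one band with two opposite half twists. Untwist it. Together with the two disks at its ends, it now forms a single flat disk.
\end{proof}

The following is the main theorem of Gir\~ao and Purcell~\cite[Theorem~2.5]{GP}.

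\begin{theorem}\label{Thm:Main}
Let $S_\sigma$ be an oriented state surface. Give the blocks of $G_\sigma$ their induced embeddings in $P$, and let $G_1,\dots,G_n$ be obtained from these blocks by any sequence of reductions and collapses. Then $S_\sigma$ is a fiber if and only if the checkerboard surfaces of $G_1,\dots,G_n$ are all fibers.
\end{theorem}

\begin{remark}\label{Rem:Conventions}
Nothing is lost by assuming that $S_\sigma$ is connected. Otherwise some piece of any decomposition along vertices is disconnected, and both sides of the theorem fail, because fibers in $S^3$ are connected.

The requirement of distinct endpoints in a collapse is implicit in~\cite{GP}, where the move represents an isotopy. It is needed: a cycle of two edges labeled $A$ and $B$ gives an untwisted annulus, which is not a fiber, while contracting the cycle would give a disk.
\end{remark}

For a compact connected oriented surface $S\subset S^3$ with boundary, let $S\times[-1,1]$ be a thickening, and let $M$ be the closure of its complement. The positive push-off $S^+=S\times\{1\}$ lies in $\bdy M$. Since $M$ is the link exterior cut along $S$, to say that $S$ is a \emph{fiber} is to say that $(M,S^+)\cong(S^+\times I,S^+\times\{0\})$. Being a fiber is unaffected by reversing the orientation of $S$.

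\begin{definition}
The \emph{push-off map} of $S$ is the homomorphism
\[ \phi\colon \pi_1(S)\cong\pi_1(S^+)\longrightarrow \pi_1(M)\cong\pi_1(S^3-S) \]
induced by inclusion. We call the oriented surface $S$ \emph{full} if $\phi$ is surjective.
\end{definition}

\begin{theorem}\label{Thm:Criterion}
For a connected oriented state surface $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is a fiber.
\item The push-off map of $S$ is an isomorphism.
\item $S$ is full.
\end{enumerate}
\end{theorem}

Since the state graph is a spine, the equivalence of (1) and (2) is \cite[Theorem~4.2]{GP}.

\section{A fibering criterion}\label{Sec:Criterion}

Theorem~\ref{Thm:Criterion} comes from the following fact about handlebodies.

\begin{lemma}\label{Lem:Product}
Let $M$ be a handlebody of genus $g$, and let $R\subset\bdy M$ be a compact connected surface with nonempty boundary and $\chi(R)=1-g$. If $\pi_1(R)\to\pi_1(M)$ is surjective, then $(M,R)\cong(R\times I,R\times\{0\})$.
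\end{lemma}

\begin{proof}
Choose disjoint disks $E_1,\dots,E_g$ that cut $M$ into a ball $W$, with boundaries crossing $\bdy R$ transversely in as few points as possible. Each $E_i$ leaves two \emph{scars} $E_i'$ and $E_i''$ on $\bdy W$.

The map $H_1(R)\to H_1(M)$ is a surjection $\ZZ^g\to\ZZ^g$, so it is injective. The curve $\bdy E_i$ is nonseparating in $\bdy M$ and bounds in $M$, so it cannot lie in $R$. Hence the disks meet $R$ in arcs. These arcs cut $R$ into \emph{pieces}, which lie on $\bdy W$. Each arc of $E_i\cap R$ gives two \emph{sides} of pieces, one on $E_i'$ and one on $E_i''$.

\smallskip
\emph{Step 1: No piece has two sides on the same scar.}
Suppose a piece has two sides on $E_i'$. Join them by an arc $c$ in the piece, missing $\bdy R$. The ends of $c$ divide $\bdy E_i'$ into two arcs. Each of these meets $\bdy R$, since it joins different components of $E_i\cap R$. The arc $c$ cuts the disk $\bdy W-\operatorname{int}E_i'$ into two disks; let $\Delta$ be the one containing $E_i''$. Pushed slightly into $\Delta$, the curve $\bdy\Delta$ misses all the scars, and it bounds a disk $E$ that cuts $W$ into two balls, one containing $E_i'$ and the other $E_i''$. Gluing these balls along $E_i$ gives a ball, so we may replace $E_i$ by $E$ in our system. But $\bdy E$ follows $c$ and only one of the two arcs of $\bdy E_i'$. It therefore meets $\bdy R$ fewer times than $\bdy E_i$ does, a contradiction.

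\smallskip
\emph{Step 2: Each $E_i$ meets $R$ in one arc, and there is only one piece.}
Take a basepoint inside a piece $Q$. The group $\pi_1(M)$ is free on generators $x_1,\dots,x_g$, and a loop spells a word in them by its signed crossings with $E_1,\dots,E_g$. By surjectivity, $x_i$ is represented by a loop in $R$; choose one with the shortest word. At a canceling pair of letters, the loop would enter and leave a piece through the same scar, and hence through the same side, by Step~1. Rerouting the loop alongside that arc, without crossing it, would delete the pair. So the word is reduced, and it is the single letter $x_i$.

Thus some arc $\alpha_i$ of $E_i\cap R$ has $Q$ on both of its sides. The arcs $\alpha_1,\dots,\alpha_g$ give $Q$ a side on every scar, so by Step~1 it has no other sides. Since $R$ is connected, there are no other pieces and no other arcs.

\smallskip
Now $\chi(Q)=\chi(R)+g=1$, so $Q$ is a disk. Identify each pair $(E_i,\alpha_i)$ with $(\alpha_i\times I,\alpha_i\times\{0\})$. This identifies the union of $Q$ and the scars, which is a disk in $\bdy W$, with the disk
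\[ (Q\times\{0\})\cup\bigl((\text{sides of }Q)\times I\bigr)\subset\bdy(Q\times I). \]
A homeomorphism between disks in the boundaries of two balls extends over the balls. So $W\cong Q\times I$, and regluing the scars gives $M\cong R\times I$, with $R$ corresponding to $R\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Clearly (1) implies (2), and (2) implies (3). Assume (3). The exterior $M$ of $S$ is also the exterior of the union of the state disks and segments. The state disks cut the two sides of $P$ into balls, and $M$ is obtained by gluing these balls along the regions of $P$ complementary to the circles and segments. The regions are disks because $S$ is connected. Hence $M$ is a handlebody. Its boundary is the double of $S$, so its genus is $1-\chi(S)$. Lemma~\ref{Lem:Product}, with $R=S^+$, gives~(1).
\end{proof}

\section{Cut-vertices and reduced graphs}\label{Sec:Cut}

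Let $S\subset S^3$ be a compact connected oriented surface with boundary. Suppose a sphere $\Sigma$, bounding balls $B_1$ and $B_2$, meets $S$ in a disk $D$, with the rest of $S$ attached along disjoint arcs of $\bdy D$. Then $S$ is a \emph{Murasugi sum} of the surfaces $S_i=S\cap B_i$.

\begin{lemma}\label{Lem:Sum}
Number the balls so that the positive side of $D$ faces $B_1$.
\begin{enumerate}
\item If $S$ is full, then $S_2$ is full.
\item If $S_1$ and $S_2$ are full, then $S$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basepoint in $D^+$, joined to $\Sigma-D$ by a path in $B_1-S$, and put $F_i=\pi_1(B_i-S)$. Since $\Sigma-D$ is an open disk, van Kampen's theorem gives $\pi_1(S^3-S)=F_1*F_2$. Passing from $S$ to $S_2$ replaces $B_1-S$ by the contractible set $B_1-D$. So $\pi_1(S^3-S_2)=F_2$, and the inclusion of complements induces the projection $p_2\colon F_1*F_2\to F_2$. The same holds for $S_1$ and the projection $p_1$.

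Let $H_i\leq F_1*F_2$ be the image of $\pi_1(S_i^+)$. Then $S_i$ is full exactly when $p_i(H_i)=F_i$. Since $S_1\cap S_2$ is a disk, $S$ is full exactly when $H=\langle H_1,H_2\rangle$ equals $F_1*F_2$. By our numbering, $S_1^+$ lies in $B_1$, so
\[ H_1\leq F_1. \]
Hence $p_2(H)=p_2(H_2)$, which proves (1).

For (2), we have $F_1=H_1\leq H$. The group $\pi_1(S_2)$ is generated by loops that leave $D$ only once. The push-off of such a loop starts in $B_1$, makes one excursion into $B_2$, and returns. It therefore has the form $awb$, with $a,b\in F_1$ and $w\in F_2$. Since $H$ contains $a$, $b$, and $awb$, it contains $w=p_2(awb)$. So $H$ contains $p_2(H_2)=F_2$ as well as $F_1$.
\end{proof}

\begin{proposition}\label{Prop:Blocks}
The surface $S_\sigma$ is a fiber if and only if $S(G)$ is a fiber for every block $G$ of~$G_\sigma$.
\end{proposition}

\begin{proof}
We may assume that $G_\sigma$ has a cut-vertex. We first split $G_\sigma$ at some cut-vertex into subgraphs $G'$ and $G''$ such that $S_\sigma$ is, up to isotopy, a Murasugi sum of $S(G')$ and $S(G'')$.

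Suppose a state circle has segments on both sides. Let $D$ be its state disk, and cap the circle off on the opposite side of $P$ by a disk whose interior misses $S_\sigma$. These two disks form the required sphere $\Sigma$.

Otherwise $S_\sigma$ is a checkerboard surface, by Lemma~\ref{Lem:Flat}. Given a splitting of $G_\sigma$ at a cut-vertex $v$, the boundary of some face passes from one subgraph to the other at a corner at $v$. It must pass back at a second corner at $v$. Joining these corners across the face gives a simple closed curve in $P$ that meets $G_\sigma$ only in $v$ and has edges on both sides. Let $G'$ and $G''$ be the subgraphs on its two sides. A sphere $\Sigma$ crossing $P$ along this curve meets $S_\sigma$ in one arc. Bend the surface so that a thin strip $D$ around the arc lies in $\Sigma$. This gives the required sum.

Now apply Theorem~\ref{Thm:Criterion} to the three state surfaces. If $S(G')$ and $S(G'')$ are fibers, then $S_\sigma$ is full by Lemma~\ref{Lem:Sum}(2), so it is a fiber. Conversely, if $S_\sigma$ is a fiber, then it is full with either orientation. Reversing the orientation exchanges the roles of the two balls. So Lemma~\ref{Lem:Sum}(1) shows that each of $S(G')$ and $S(G'')$ is full with some orientation, and each is a fiber. The proposition follows by induction on the number of edges.
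\end{proof}

\subsection{Parallel edges}
It remains to treat reductions.

\begin{lemma}\label{Lem:Parallel}
Let $G$ be a connected bipartite labeled graph in $P$, and let $G'$ be obtained from it by a reduction. Then the checkerboard surface of $G$ is a fiber if and only if that of $G'$ is.
\end{lemma}

\begin{proof}
The exterior of the checkerboard surface of $G$ consists of a ball above $P$ and a ball below $P$, glued along the faces of $G$. It deformation retracts to a graph $Y$ with two vertices and with one edge for each face. Every edge of $G$ joins a disk whose positive side faces up to one whose positive side faces down; direct it from the first to the second. Along the edge, the positive normal makes a half turn. So the push-off of the edge crosses $P$ once, in the face to its left for one label and in the face to its right for the other. Thus $\phi$ is induced by the graph map $G\to Y$ that sends each edge to this face.

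Let $f$ be the bigon of the reduction. It lies to the left of one of its edges and to the right of the other. Their labels agree, so exactly one of them, say $e$, is sent to $f$. No other edge of $G$ is sent to $f$. Deleting either edge of the bigon gives the same graph up to isotopy, so take $G'=G-e$. The deletion merges $f$ into a neighboring face. Hence the push-off map $\phi'$ for $G'$ is induced by the restriction $G-e\to Y-f$.

Let $\gamma$ be the loop around the bigon, based at an end of $e$. It runs over $e$ once, and its image runs over $f$ once. Therefore
\[ \pi_1(G)=\pi_1(G-e)*\langle\gamma\rangle \qquad\text{and}\qquad \pi_1(Y)=\pi_1(Y-f)*\langle\phi(\gamma)\rangle, \]
and $\phi$ is the free product of $\phi'$ with an isomorphism $\ZZ\to\ZZ$. So $\phi$ is surjective if and only if $\phi'$ is, and Theorem~\ref{Thm:Criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
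Proposition~\ref{Prop:Blocks} and Lemma~\ref{Lem:Flat} show that $S_\sigma$ is a fiber exactly when the checkerboard surfaces of all its blocks are. Reductions and collapses do not change whether a checkerboard surface is a fiber, by Lemmas~\ref{Lem:Parallel} and~\ref{Lem:Collapse}.
\end{proof}

\end{document}
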